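\documentclass[11pt]{article}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\ov}{\overline}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{\bf A Sharp Hopf Lemma for Holomorphic Maps into Hyperquadrics of Larger Signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Zhang and Zhu recently proved that a holomorphic map from a Levi-nondegenerate hypersurface of signature $\ell$ in $\CC^n$ into a hyperquadric of the same signature is CR transversal unless it is totally degenerate. We determine how far the signature $\ell'$ of the target can be raised. If $\ell'<\min\{n-1,(\ell+1)(\ell+2)/2\}$, then, in every codimension, the map is CR transversal at a given point unless its whole image lies in the complex tangent hyperplane at the image point. We also bound the codimension of the exceptional set, and we allow the Levi form of the source to be degenerate. The bounds are optimal for every $n$ and $\ell$.
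\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{2020 Mathematics Subject Classification. Primary 32H02; Secondary 32V30.}
\footnotetext{Key words and phrases. CR transversality, hyperquadric, signature, Segre variety, tangent cone.}}

\section{Introduction}

Let $M$ be a smooth real hypersurface in a connected open set $U\subset\CC^n$. Let $F=(f,g)\colon U\to\CC^{N-1}\times\CC$ be a holomorphic map that sends $M$ into the hyperquadric
\[
\HH^N_{\ell'}=\bigl\{(Z,W)\in\CC^{N-1}\times\CC:\ W+\ov W+|Z|^2_{\ell'}=0\bigr\},\qquad 0\le\ell'\le N-1.
\]
Here $\langle a,b\rangle_{\ell'}=-\sum_{i\le\ell'}a_ib_i+\sum_{i>\ell'}a_ib_i$ and $|a|^2_{\ell'}=\langle a,\bar a\rangle_{\ell'}$. Substituting $iW/2$ for $W$ gives the usual equation $\operatorname{Im}W=|Z|_{\ell'}^2$. The map is \emph{CR transversal} at $p\in M$ if the image of $dF_p$ is not contained in $T^{1,0}_{F(p)}\HH^N_{\ell'}$. When $F(p)=0$, this means that $dg(p)\ne0$. The map is \emph{totally degenerate} if $F(U)\subset\HH^N_{\ell'}$. By the \emph{signature} of a Levi form we mean the smaller of its numbers of positive and negative eigenvalues.

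For $\ell'=0$, transversality is governed by the classical Hopf lemma. For maps between hypersurfaces of equal dimension, Baouendi--Rothschild \cite{BR90} obtained Hopf lemmas in the form of an alternative: either $dg(p)\neq0$ or $g\equiv0$. In higher codimension, Baouendi--Ebenfelt--Rothschild \cite{BER07} gave conditions for transversality at generic points, and Ebenfelt--Son \cite{ES12} gave conditions for transversality at every point when $N-n$ is small compared with $n$.

Results valid at every point and for every $N$ begin with Baouendi--Huang \cite{BH05}. They showed that between hyperquadrics of equal signature only totally degenerate maps can fail to be transversal, and they conjectured the same for all Levi-nondegenerate hypersurfaces of equal signature. For hyperquadric targets, the conjecture was proved under restrictions on $N-n$ by Huang--Zhang \cite{HZ15} and by Huang--Zhu (see \cite{HZZ26}). Huang--Zhang--Zhu \cite[Theorem 1.2]{HZZ26} then proved it for all $N$, and disproved it for general targets.

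Less is known when $\ell'$ exceeds the signature $\ell$ of the source. Nontransversal maps need not then be totally degenerate. However, Baouendi--Ebenfelt--Huang \cite[Theorem 1.2]{BEH11} proved that the alternative ``$dg(p)\ne0$ or $g\equiv0$'' survives if \emph{the source is a hyperquadric} and $\ell'<2\ell$. For maps that reverse the sides of the hyperquadrics, they need only $\ell'<n-1$. Their example showing that the alternative can fail has $\ell'=2\ell=n-1$.

In this paper we find, for an arbitrary source, the exact range of signatures in which the alternative holds. Put
\begin{gather*}
r(x,\bar y)=g(x)+\ov{g(y)}+\langle f(x),\ov{f(y)}\rangle_{\ell'},\\
B_F=\{x\in U:\ r(x,\bar y)=0\ \text{ for all }y\in U\}.
\end{gather*}
The set $B_F$ is complex analytic, and $B_F=U$ exactly when $F$ is totally degenerate. A point $p\in M$ belongs to $B_F$ exactly when $F(U)$ lies in the complex tangent hyperplane of $\HH^N_{\ell'}$ at $F(p)$. If $F(p)=0$, this says that $g\equiv0$. In particular, $F$ is not CR transversal at any point of $M\cap B_F$. For $0\le j\le\ell$, let
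\[
T(\ell,j)=\sum_{i=0}^j(\ell+1-i).
\]
Thus $T(\ell,0)=\ell+1$, $T(\ell,1)=2\ell+1$, and $T(\ell,\ell)=\binom{\ell+2}2$.

\begin{theorem}\label{main}
Let $M\subset U\subset\CC^n$ be a smooth real hypersurface whose Levi form at $p\in M$ has rank $m$ and signature $\ell$. Let $F\colon U\to\CC^N$ be holomorphic with $F(M)\subset\HH^N_{\ell'}$, where $N$ is arbitrary. Suppose that $0\le j\le\ell$ and
\begin{equation}\label{range}
\ell'<\min\{m,\ T(\ell,j)\}.
\end{equation}
Then either $F$ is CR transversal at $p$, or $p$ lies on an irreducible component of $B_F$ of codimension at most $j$.

For all $n>m\ge1$ and $0\le j\le\ell\le m/2$, and for every $\ell'$ violating \eqref{range}, the conclusion fails for some $M$, $N$ and $F$.
\end{theorem}

For $j=0$, the second alternative says that $F$ is totally degenerate. The theorem of Huang--Zhang--Zhu is therefore the case $j=0$, $m=n-1$, $\ell'=\ell$. The case $j=1$ shows that if $M$ is Levi-nondegenerate, $\ell'\le2\ell$, $\ell'<n-1$, and $F$ is not totally degenerate, then the nontransversal points form the intersection of $M$ with a (possibly empty) complex hypersurface. The case $j=\ell$ gives the following Hopf lemma.

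\begin{corollary}\label{cor}
Let $M\subset U\subset\CC^n$ be a smooth Levi-nondegenerate hypersurface of signature $\ell$, and let $F\colon U\to\CC^N$ be holomorphic with $F(M)\subset\HH^N_{\ell'}$. Suppose that
\[
\ell'<\min\Bigl\{n-1,\ \frac{(\ell+1)(\ell+2)}2\Bigr\}.
\]
Then the following are equivalent for $p\in M$:
\begin{enumerate}
\item[\rm(i)] $F$ is CR transversal at $p$;
\item[\rm(ii)] $F$ is an embedding near $p$;
\item[\rm(iii)] $p$ is an isolated point of $F^{-1}(F(p))$;
\item[\rm(iv)] $F(U)$ is not contained in the complex tangent hyperplane of $\HH^N_{\ell'}$ at $F(p)$.
\end{enumerate}
In particular, if $F(U)$ lies in no complex hyperplane, then $F$ is a CR transversal immersion at every point of $M$.
\end{corollary}

This range contains the range $\ell'<2\ell$ of \cite{BEH11}, and is strictly larger whenever $2\ell<n-1$. So the corollary also gives new cases when the source is a hyperquadric.

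Let us outline the proof. Write $r=a\rho$, where $\rho$ defines $M$ and $a(p)=0$, and normalize $F(p)=0$. Let $Q$ be the Segre variety of $M$ at $p$, and let $H$ be the span of $f(Q)$. We count nonpositive directions of the target form in $H$ and in $H^\perp$ separately.

In $H^\perp$ we look for $j+1$ directions. They come from leading coefficients of $f$ along curves through $p$. If there are too few, then on a suitable tangent cone the leading part of $|f|^2_{\ell'}$ is given by a Chebyshev polynomial, and a critical point of that polynomial forces $\ell'\ge m$. In $H$ we look for $\ell+(\ell-1)+\dots+(\ell-j)$ directions. The $1$-jet of $f$ at a well-chosen $q\in Q$ supplies $\ell$ of them. This jet is orthogonal to the values of $f$ on the variety $a(\cdot,\bar q)=\rho(\cdot,\bar q)=0$. That variety passes through $p$, and we repeat the argument on it.

The second-order vanishing of $a\rho$ on $\{a=\rho=0\}$ was used by Ebenfelt--Son \cite{ES12} to estimate ranks; here it is iterated to estimate signatures. The use of isotropic spaces of low-order Taylor coefficients, and the reduction to real-analytic sources by Malgrange's theorem, follow \cite{HZZ26}. For signatures of products of Hermitian polynomials in general, see D'Angelo--Lebl \cite{DL11}. We do not use the theorems of \cite{BH05,BEH11,HZZ26}.

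\section{Counterexamples outside the range}\label{sec:ex}

This section proves the last assertion of Theorem \ref{main}. Let $M=\{\rho=0\}\subset\CC^m\times\CC$, where $\rho=w+\bar w+|z|_\ell^2$, and let $a$ be a real polynomial with $a(0)=0$. Separating the pure terms of $a\rho$ and diagonalizing the mixed terms, we can write
\[
a\rho=g+\bar g+|f|^2_{\ell'}
\]
with holomorphic polynomials $f,g$ vanishing at $0$. Then $F=(f,g)$ sends $M$ into $\HH^N_{\ell'}$ and is not CR transversal at $0$. Adding zero components to $f$ raises $\ell'$ and $N-\ell'$ at will, and replacing $M$ by $M\times\CC^{n-m-1}$ raises $n$. It therefore suffices to give examples with $\ell'=m$ and with $\ell'=T(\ell,j)$.

\begin{example}
This is a variant of \cite[Example 1.2]{ES12}. Write $|z|_\ell^2=\sum\epsilon_i|z_i|^2$ and take $a=z_m+\bar z_m$. Then
\[
a\rho=2\re(z_mw)+2\re\sum_{i=1}^m(\epsilon_iz_iz_m+\delta_{im}w)\,\bar z_i .
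\]
The real part of each summand is a difference of two squared moduli. So we may take $\ell'=m$. Since $g=z_mw\not\equiv0$, we have $0\notin B_F$.
\end{example}

\begin{example}\label{ex:quad}
Write $z=(z',z'')\in\CC^\ell\times\CC^{m-\ell}$ and take $a=|z''|^2+|z'|^2-w-\bar w$, with Euclidean norms. Then
\[
a\rho=-w^2-\bar w^2-2|w|^2+4\re\sum_{i=1}^\ell(wz_i)\bar z_i-|z'|^4+|z''|^4 .
\]
So $\ell'=1+\ell+\binom{\ell+1}2=T(\ell,\ell)$. Since $g=-w^2$, again $0\notin B_F$.
\end{example}

\begin{example}
Let $j<\ell$ and take $a=|z_1|^2+\dots+|z_{j+1}|^2$. The term $a(w+\bar w)$ has $j+1$ negative squares. The negative squares of $a|z|_\ell^2$ are the $|z_iz_{i'}|^2$ with $i\le j+1$ and $i\le i'\le\ell$. So $\ell'=T(\ell,j)$, while $B_F=\{z_1=\dots=z_{j+1}=0\}$ has codimension $j+1$.
\end{example}

\section{Negative squares and tangent cones}

This section contains three lemmas that do not involve the map $F$. We equip $\CC^{N-1}$ with the form $|\cdot|^2_{\ell'}$. For a subspace $V$, let $\kappa(V)$ be the number of negative eigenvalues of the form on $V$, and let $\kappa_0(V)$ be the number of nonpositive ones. We call $V$ \emph{nonpositive} if the form is $\le0$ on $V$, and \emph{totally isotropic} if it vanishes on $V$. A nonpositive subspace has dimension at most $\ell'$. Hence, if $E$ is negative definite and $V\subset E^\perp$ is nonpositive, then
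\begin{equation}\label{count0}
\dim E+\dim V\le\ell'.
\end{equation}
In particular, for every subspace $H$,
\begin{equation}\label{count}
\kappa(H)+\kappa_0(H^\perp)\le\ell'.
\end{equation}

\begin{lemma}\label{lin}
For every subspace $V\subset\CC^{N-1}$ there is a negative definite subspace $E$ of dimension $\kappa_0(V)$ such that $V\cap E^\perp$ is positive definite.
\end{lemma}

\begin{proof}
Extend a maximal positive definite subspace $V_+$ of $V$ to a maximal positive definite subspace $\Pi$ of $\CC^{N-1}$. Let $\pi$ be the orthogonal projection onto the negative definite space $\Pi^\perp$, and set $E=\pi(V)$. Since $V\cap\Pi=V_+$, we have $\dim E=\kappa_0(V)$. If $v\in V\cap E^\perp$, then $|\pi v|^2_{\ell'}=\langle v,\ov{\pi v}\rangle_{\ell'}=0$, so $v\in V_+$.
\end{proof}

Let $K$ be a real-valued real-analytic function near $x$. We write $\kappa_x(K)$ for the supremum of the numbers of negative eigenvalues of the finite principal submatrices of $(\partial^\alpha\bar\partial^\beta K(x))_{\alpha,\beta}$. We write $J_xK$ for the submatrix with $|\alpha|,|\beta|\le1$. The number $\kappa_x(K)$ does not increase under holomorphic substitutions, nor under limits in which all derivatives converge. If $K=|\phi|^2_{\ell'}$ with $\phi$ holomorphic, the matrices above are Gram matrices of derivatives of $\phi$. In that case $\kappa_x(K)\le\kappa(V)$ for any subspace $V$ containing the values of $\phi$.

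\begin{lemma}\label{power}
Let $\sigma$ and $A$ be real-valued and real analytic near $x$, with $\sigma(x)=0$, $d\sigma(x)\ne0$ and $A(x)\ne0$. Suppose that $J_x\sigma$ has at least $s$ eigenvalues of each sign. Then so does $J_x(A\sigma)$, and
\[
\kappa_x(A\sigma^\nu)\ge\binom{s+1}2\qquad\text{for all }\nu\ge2.
\]
\end{lemma}

\begin{proof}
Choose coordinates $(z,w)$ centered at $x$ in which $w$ is the holomorphic part of the Taylor series of $\sigma$. Give $z$ weight $1$ and $w$ weight $2$. Then $\sigma=\sigma_0+O_{\rm wt}(3)$, where $\sigma_0=w+\bar w+L(z,\bar z)$ for a Hermitian form $L$. Row and column operations show that $J_x\sigma$ and $A(x)^{-1}J_x(A\sigma)$ are both congruent to $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\oplus L$. This proves the first claim.

Dilating by $(z,w)\mapsto(\varepsilon z,\varepsilon^2w)$ and letting $\varepsilon\to0$ gives $\kappa_x(A\sigma^\nu)\ge\kappa_x(A(x)\sigma_0^\nu)$. The polynomial $\sigma_0^\nu$ has the same coefficient matrix as the $\nu$-th power of the Hermitian form $w\bar\lambda+\lambda\bar w+L$ in the variables $(\lambda,w,z)$. On a suitable subspace this form equals $|\xi|^2-|\eta|^2$, with $\xi,\eta\in\CC^s$. The coefficient matrix of $(|\xi|^2-|\eta|^2)^\nu$ is diagonal. The monomials $\xi^\alpha$ with $|\alpha|=\nu$ give at least $\binom{s+1}2$ positive entries. The monomials $\xi^\alpha\eta_i$ with $|\alpha|=\nu-1$ give at least $s^2\ge\binom{s+1}2$ negative entries.
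\end{proof}

The next lemma lets us work on a singular germ near a null direction of its tangent cone.

\begin{lemma}\label{chart}
Let $Y$ be an irreducible complex analytic germ of dimension $d$ at the origin of a complex vector space. Suppose that its tangent cone lies in a linear subspace $S$ of dimension $d+c$. Let $h$ be a Hermitian form on $S$ with at least $s+c$ eigenvalues of each sign, where $s\ge1$. Then there is a holomorphic map
\[
\Phi(t,u)=t^e\psi(t,u),\qquad e\ge1,
\]
from a polydisc about $0$ in $\CC\times\CC^{d-1}$ into $Y$, with $\psi$ holomorphic, such that $\psi_0=\psi(0,\cdot)$ and $\sigma=h(\psi_0,\ov{\psi_0})$ have the following properties.
\begin{enumerate}
\item[\rm(a)] At each $u$, the vectors $\psi_0,\partial_{u_1}\psi_0,\dots,\partial_{u_{d-1}}\psi_0$ lie in $S$ and are linearly independent. In particular, $\Phi$ is an immersion for small $t\ne0$.
\item[\rm(b)] $\sigma(0)=0$. At each $u$ we have $d\sigma\ne0$, and $J_u\sigma$ has at least $s$ eigenvalues of each sign.
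\end{enumerate}
\end{lemma}

\begin{proof}
Let $\widetilde Y\to Y$ be the normalization of the blow-up of $Y$ at $0$, and let $X$ be an irreducible component of the exceptional divisor. It is compact, of dimension $d-1$, and has a finite map $\pi\colon X\to\mathbb P(S)$ into the projectivized tangent cone. Let $X^\circ\subset X$ be the set where $\widetilde Y$ and the reduced exceptional divisor are smooth and $\pi$ is an immersion. Since $\widetilde Y$ is normal, $X^\circ$ is the complement of a proper analytic subset of $X$. So it is connected and dense.

Near a point of $X^\circ$, choose coordinates $(t,u)$ on $\widetilde Y$ with $X=\{t=0\}$. The maximal ideal of $Y$ pulls back to $(t^e)$ for some $e\geq1$. So the map to $Y$ has the form $t^e\psi$ with $[\psi_0]=\pi$, and (a) holds. The matrix $J_u\sigma$ represents $h$ on a subspace of codimension $c$ in $S$. It therefore has at least $s$ eigenvalues of each sign.

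The projective variety $\pi(X)$ has codimension $c$ in $\mathbb P(S)$, so it meets the projectivization of every $(c+1)$-dimensional subspace of $S$. Hence $h$ takes both signs on $X^\circ$. Its zero set disconnects $X^\circ$, and so contains a piece of a smooth real hypersurface. If $d\sigma$ vanished along this piece, $J_u\sigma$ would have rank at most one there, which is impossible. We center the coordinates at a point of this piece where $d\sigma\ne0$.
\end{proof}

\section{Proof of the main theorem}

Until the proof of Theorem \ref{main} itself, we make the following assumptions:
\begin{quote}
$M$ is real analytic and Levi-nondegenerate, so that $m=n-1$; the map $F$ is not CR transversal at $p$; and $\ell'<m$.
\end{quote}
We write $B=B_F$. We take $p=0$ and, after a Heisenberg translation of the target, $F(0)=0$. Let $\rho$ be a real-analytic defining function whose Levi form has $\ell$ negative eigenvalues. Taking the holomorphic part of $\rho$ as the coordinate $w$, we get coordinates $x=(z,w)\in\CC^m\times\CC$ in which
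\[
\rho=w+\bar w+|z|_\ell^2+O_{\rm wt}(3),
\]
and the remainder has no pure terms. With $(\chi,\tau)$ in place of $\bar y$, the complexified mapping equation is
\begin{equation}\label{map}
g(x)+\bar g(\chi,\tau)+\langle f(x),\bar f(\chi,\tau)\rangle_{\ell'}=a(x,\chi,\tau)\,\rho(x,\chi,\tau),\qquad a(0)=0.
\end{equation}
Setting $(\chi,\tau)=0$ gives $g(x)=w\,a(x,0)$. If $g\not\equiv0$, we write
\[
g=w^kg_k(z)+O(w^{k+1}),\qquad g_k\not\equiv0,\qquad \gamma=g_k(0),
\]
where $k\ge1$. If $g\equiv0$, we put $k=\infty$. Set
\[
Q=\{w=0\}\cong\CC^m,\qquad H=\Span f(Q)\subset\CC^{N-1},
\]
where $Q$ is taken in a small ball about $0$. The empty germ has dimension $-\infty$. Representatives of analytic germs are always chosen so small that they have the dimension of the germ.

Solve $\rho(x,\chi,\tau)=0$ as $\tau=\Theta(\chi,x)$. Then $\Theta(\chi,0)=0$. The derivative of $\Theta(\chi,\cdot)$ at $0$ in the direction $(\xi,0)$ is
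\[
\theta(\chi,\xi)=-\langle\xi,\chi\rangle_\ell+O(|\xi||\chi|^2).
\]
It is linear in $\xi$, and $\theta(\cdot,\xi)\not\equiv0$ when $\xi\ne0$.

\begin{lemma}\label{curve}
Let $x(t)=(z(t),w(t))$ be a holomorphic curve with $z(t)=t^e\xi+O(t^{e+1})$ and $w(t)=O(t^{e+1})$, where $e\ge1$. Suppose that $f(x(t))=t^b\phi+O(t^{b+1})$. The vectors $\xi$ and $\phi$ are allowed to vanish. If $b<ke$, then $\phi\in H^\perp$. If $b=ke$, then
\begin{equation}\label{pair}
\langle\phi,\bar f(\chi,0)\rangle_{\ell'}=-\bar g_k(\chi)\,\theta(\chi,\xi)^k .
\end{equation}
\end{lemma}

\begin{proof}
In \eqref{map}, put $x=x(t)$ and $\tau=\Theta(\chi,x(t))=t^e\theta(\chi,\xi)+O(t^{e+1})$. The right side vanishes. The three terms on the left are
\[
O(t^{ke+1}),\qquad t^{ke}\bar g_k(\chi)\theta(\chi,\xi)^k+O(t^{ke+1}),\qquad t^b\langle\phi,\bar f(\chi,0)\rangle_{\ell'}+O(t^{b+1}).
\]
The first two are zero if $k=\infty$. Now compare the coefficients of $t^b$.
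\end{proof}

Comparing the terms bilinear in $(z,\chi)$ in \eqref{map} shows that the image of $f_z(0)$ is totally isotropic. If $k=1$, then \eqref{pair}, applied to lines in $Q$, shows that $f_z(0)$ is injective. This contradicts $\ell'<m$. Hence $k\ge2$, and therefore
\begin{equation}\label{both}
a(0,\bar q)=\rho(0,\bar q)=0\qquad\text{for all }q\in Q.
\end{equation}

\begin{lemma}\label{rank}
Let $Y\subset Q$ be a connected complex submanifold, close to $0$ and not contained in $B$. Then $\dim\Span f(Y)\ge\dim Y$.
\end{lemma}

\begin{proof}
Otherwise $f|_Y$ has generic rank less than $\dim Y$. Since $g=0$ on $Q$, the map $F$ is then constant on a nonconstant holomorphic disc $x(t)$ in $Y\setminus B$. So $r(x(t),\cdot)$ does not depend on $t$, and $r(x(0),\cdot)$ vanishes at all the points $(\chi,\Theta(\chi,x(t)))$. By Levi nondegeneracy, $z\mapsto\Theta_\chi(0,(z,0))$ is injective near $0$. Hence $\Theta(\chi,x(t))$ depends on $t$, and these points fill an open set. Thus $x(0)\in B$, a contradiction.
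\end{proof}

We now estimate the two terms in \eqref{count}, beginning with $H^\perp$.

\begin{proposition}\label{normal}
Let $0\le j\le\ell$ and suppose that $\dim_0B\le m-j$. Then
\[
\kappa_0(H^\perp)\ge\min\{j+1,\ m-\ell\}.
\]
\end{proposition}

\begin{proof}
\textbf{The case $k=2$.} We show that $\kappa_0(H^\perp)\ge\ell+1$. Differentiate \eqref{map} in $x$ at $x=0$, with $\tau=0$. By \eqref{both} and $dg(0)=0$, the image of $df(0)$ lies in $H^\perp$. Let $K$ and $V$ be the kernel and the image of $f_z(0)$. Then $V\subset H\cap H^\perp$ and $\dim K+\dim V=m$. The coefficient of $w\tau$ in \eqref{map} gives $|f_w(0)|^2_{\ell'}=2\re\gamma$.

Let $\phi(\xi)\in H$ be the quadratic Taylor term of $f(\xi,0)$. For $\xi\in K$, the identity \eqref{pair} and its part of degree two in $\chi$ read
\begin{equation}\label{k2}
\langle\phi(\xi),\bar f(\chi,0)\rangle_{\ell'}=-\bar g_2(\chi)\theta(\chi,\xi)^2,\qquad
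\langle\phi(\xi),\bar\phi(\chi)\rangle_{\ell'}=-\bar\gamma\langle\xi,\chi\rangle_\ell^2 .
\end{equation}

Suppose that $\re\gamma\ge0$. Let $\{\xi_i\}$ be a basis of $K$ that is orthogonal for $|\cdot|^2_\ell$. By the first identity in \eqref{k2}, the vectors $\phi(\xi_i)$ are linearly independent modulo $H^\perp$. By the second, they are mutually orthogonal and nonpositive. Together with $V$ they span a nonpositive subspace of dimension $m$, contradicting $\ell'<m$.

So $\re\gamma<0$, and $V'=V\oplus\CC f_w(0)$ is a nonpositive subspace of $H^\perp$. We are done if $\dim V\ge\ell$. If $\dim V<\ell$, then $K$ meets a totally isotropic $\ell$-dimensional subspace of $\CC^m$ in a vector $\xi_0\ne0$. Differentiating \eqref{k2} shows that $d\phi_{\xi_0}\colon K\to H$ is injective modulo $H^\perp$, and that
\[
|d\phi_{\xi_0}(\xi)|^2_{\ell'}=-2\bar\gamma\,|\langle\xi,\bar\xi_0\rangle_\ell|^2\qquad(\xi\in K).
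\]
Hence $V'\oplus d\phi_{\xi_0}(K\cap\xi_0^\perp)$ is nonpositive and has dimension at least $m$. This is again a contradiction.

\medskip
\noindent\textbf{The case $3\le k\le\infty$.} Put $c=\kappa_0(H^\perp)$, and assume that $c\le j$ and $c<m-\ell$. We derive a contradiction in three steps.

By Lemma \ref{lin}, there is a negative definite $E$ of dimension $c$ such that $H^\perp\cap E^\perp$ is positive definite. The germ at $0$ of
\[
\{(z,\omega)\in\CC^n:\ f(z,\omega^2)\in E^\perp\}
\]
is defined by $c$ equations, so it contains an irreducible germ $Y$ of dimension $n-c$. Let $\mu=2\cos(\pi/k)\in[1,2]$, with $\mu=2$ if $k=\infty$. The Hermitian form
\[
h=|z|_\ell^2-\mu|\omega|^2
\]
has at least $c+1$ eigenvalues of each sign. Apply Lemma \ref{chart} with $S=\CC^n$ and $s=1$. Write $\psi_0=(\xi,\eta)$, so that $\sigma=|\xi|_\ell^2-\mu|\eta|^2$. Composing $\Phi$ with $(z,\omega)\mapsto(z,\omega^2)$ gives a map $x(t,u)=(z,w)$ of generic rank $n-c$ with
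\[
z=t^e\xi(u)+O(t^{e+1}),\qquad w=t^{2e}\eta(u)^2+O(t^{2e+1}),\qquad f(x(t,u))\in E^\perp .
\]
Below we substitute this map into $r=a\rho$ and expand in the $t$-variables. The coefficients are analytic functions on a connected set, so the lowest-order part of a product is the product of the lowest-order parts.

\smallskip
\emph{Step 1: $k<\infty$ and $f(x(t,u))=O(t^{ke})$.}
If $k=\infty$, then $f^{-1}(0)\subset B$. Since $\dim_0B\le m-j<n-c$, in that case $f(x(t,u))\not\equiv0$. So if the claim fails, we have
\[
f(x(t,u))=t^b\phi(u)+O(t^{b+1}),\qquad \phi\not\equiv0,\qquad b<ke.
\]
Choose $u_0$ on the real hypersurface $\sigma=0$ with $\phi(u_0)\ne0$. By Lemma \ref{curve}, $\phi(u_0)\in H^\perp\cap E^\perp$, so $|\phi(u_0)|^2_{\ell'}>0$. Since $g(x(t,u))=O(t^{2ke})$, the lowest-order part of $r(x,\bar x)$ is $|t|^{2b}|\phi(u)|^2_{\ell'}$. It is divisible by the lowest-order part of $\rho(x,\bar x)$, which is
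\[
|t|^{2e}|\xi(u)|_\ell^2+2\re\bigl(t^{2e}\eta(u)^2\bigr).
\]
(This expression is not identically zero, because $\sigma\not\equiv0$.) At $u_0$ we have $|\xi|_\ell^2=\mu|\eta|^2$ with $0<\mu\le2$, so the expression vanishes at $(t,u_0)$ for some $t\ne0$. This contradicts $|\phi(u_0)|^2_{\ell'}>0$.

From now on, $\phi(u)\in E^\perp$ denotes the coefficient of $t^{ke}$ in $f(x(t,u))$. It satisfies \eqref{pair} with $\xi=\xi(u)$.

\smallskip
\emph{Step 2: the norm of $\phi$.}
Let $D(\alpha,\beta)$ be the homogeneous polynomial of degree $k$ such that $D(\alpha,\beta)=X_1^k+X_2^k$ whenever $X_1+X_2=\alpha$ and $X_1X_2=\beta^2$. Thus $D(\alpha,0)=\alpha^k$ and $D(2\cos\vartheta,1)=2\cos k\vartheta$. We claim that, for some constant $C$,
\begin{equation}\label{cheb}
|\phi|^2_{\ell'}=C\,D\bigl(|\xi|_\ell^2,|\eta|^2\bigr).
\end{equation}
Evaluate $r=a\rho$ at $\bigl(x(t,u),\ov{x(t',u)}\bigr)$, with $t$ and $t'$ independent. Put $\alpha=|\xi|^2_\ell$ and $G=|\phi|^2_{\ell'}$.

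Suppose first that $\eta\not\equiv0$. There are no terms in $r$ of degree less than $2ke$ in $(t,\bar t')$. Hence
\[
\gamma(t^{2e}\eta^2)^k+\bar\gamma(\bar t'^{\,2e}\bar\eta^2)^k+(t\bar t')^{ke}G
\quad\text{is divisible by}\quad
t^{2e}\eta^2+\bar t'^{\,2e}\bar\eta^2+(t\bar t')^e\alpha .
\]
Fix $u$ with $\eta\ne0$, and let $X_1+X_2=-\alpha$ and $X_1X_2=|\eta|^4$. Taking $t'=1$ and $t^e=X_1/\eta^2$ gives $G=-\gamma X_1^k-\bar\gamma X_2^k$. The same holds with $X_1$ and $X_2$ interchanged. Averaging gives \eqref{cheb} with $C=(-1)^{k+1}\re\gamma$.

Suppose next that $\eta\equiv0$ but $w(t,u)\not\equiv0$. Then $\alpha=\sigma\not\equiv0$, and $w=t^dw_0(u)+O(t^{d+1})$ with $d>2e$ and $w_0\not\equiv0$. Give $t$ weight $e$ and $\bar t'$ weight $d-e$. The lowest weight in $\rho$ is $de$, and $r$ has no terms of weight less than $kde$. Hence
\[
\gamma(t^dw_0)^k+(t\bar t')^{ke}G\quad\text{is divisible by}\quad t^dw_0+(t\bar t')^e\alpha .
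\]
This gives $G=-\gamma(-\alpha)^k$ wherever $w_0\alpha\ne0$, and hence everywhere.

Suppose finally that $w(t,u)\equiv0$. Put $\chi=\ov{z(t,u)}$ in \eqref{pair} and compare the coefficients of $\bar t^{\,ke}$. This gives $G=-\bar\gamma(-\alpha)^k$. Thus \eqref{cheb} holds in all cases.

\smallskip
\emph{Step 3: a totally isotropic subspace.}
Near $(\xi_0,\eta_0)=\psi_0(0)$, the points $\lambda\psi_0(u)$ with $(\lambda,u)$ close to $(1,0)$ form a complex submanifold $\mathcal C\subset\CC^n$ of dimension $n-c$. Define $\phi$ on $\mathcal C$ by $\phi(\lambda\psi_0(u))=\lambda^k\phi(u)$. By homogeneity, \eqref{pair} and \eqref{cheb} hold at every $(\xi,\eta)\in\mathcal C$. Since $h$ vanishes at the nonzero vector $(\xi_0,\eta_0)$, we have $\xi_0\ne0$.

Let $v=(v',v_n)$ be tangent to $\mathcal C$ at $(\xi_0,\eta_0)$. Differentiating \eqref{pair} shows that
\begin{equation}\label{inj}
d\phi(v)=0\quad\Longrightarrow\quad v'=0.
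\end{equation}
The polynomial $D(\cdot,1)$ has a local minimum at $\mu$, with value $-2$. So
\[
D(\alpha,\beta)=-2\beta^k+(\alpha-\mu\beta)^2D_1(\alpha,\beta),
\]
where $D_1$ is homogeneous of degree $k-2$ and $D_1(\mu,1)=\delta^2$ for some $\delta\ge0$. Taking the complex Hessian of \eqref{cheb} at $(\xi_0,\eta_0)$, we obtain
\[
|d\phi(v)|^2_{\ell'}=2C|\eta_0|^{2k-4}\Bigl(\delta^2|\partial h(v)|^2-k^2|\eta_0|^2|v_n|^2\Bigr).
\]
The right side vanishes on a hyperplane of $\CC^n$ that does not contain $(0,1)$. Indeed, if $\eta_0=0$, it vanishes identically because $k\ge3$. If $\eta_0\ne0$, one of the two equations $k|\eta_0|v_n=\pm\delta\,\partial h(v)$ defines such a hyperplane. By \eqref{inj}, $d\phi$ is injective on the intersection of this hyperplane with the tangent space of $\mathcal C$. The image is a totally isotropic subspace of $E^\perp$ of dimension at least $n-c-1=m-c$. Now \eqref{count0} gives $\ell'\ge m$, a contradiction.
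\end{proof}

We turn to $H$. Put
\[
s_i=\max\bigl\{0,\ \min\{\ell-i,\ m-\ell-2i\}\bigr\},\qquad i\ge0.
\]
Then $s_0=\ell$, and the sequence decreases strictly until it reaches $0$.

\begin{proposition}\label{tangential}
Let $0\le j<\ell$ and suppose that $\dim_0(B\cap Q)\le m-j-1$. Then
\[
\kappa(H)\ge s_0+\dots+s_j.
\]
\end{proposition}

\begin{proof}
We work in $Q=\CC^m$, where \eqref{map} becomes
\begin{equation}\label{onQ}
\begin{gathered}
\langle f(z),\ov{f(q)}\rangle_{\ell'}=a(z,\bar q)\rho(z,\bar q),\\
\rho(z,\bar q)=\langle z,\bar q\rangle_\ell+O\bigl(|z||q|(|z|+|q|)\bigr).
\end{gathered}
\end{equation}
For $i\le j$ with $s_i\ge1$, consider the following data:
\begin{enumerate}
\item[(1)] an irreducible germ $Y_i\subset Q$ at $0$, of dimension $m-2i$, with $\dim_0(B\cap Y_i)\le m-j-1-i$;
\item[(2)] a subspace $S_i\subset\CC^m$ of dimension $m-i$ that contains the tangent cone of $Y_i$, and on which $|\cdot|^2_\ell$ has $\ell$ negative and $m-\ell-i$ positive eigenvalues;
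\item[(3)] a negative definite subspace $E_i\subset H$ of dimension $s_0+\dots+s_{i-1}$, with $f(Y_i)\subset E_i^\perp$.
\end{enumerate}
For $i=0$, take $Y_0=S_0=\CC^m$ and $E_0=0$. Given the data for $i$, we shall either prove the proposition or construct the data for $i+1$.

\smallskip
\emph{Step 1: new negative directions.}
Apply Lemma \ref{chart} to $Y_i$, $S_i$ and $h=|\cdot|^2_\ell$, with $c=i$ and $s=s_i$. Let $H_i\subset H\cap E_i^\perp$ be the span of the values of $f\circ\Phi$, and let $R=|f\circ\Phi|^2_{\ell'}$.

We first check that $R\not\equiv0$. Since $i\le j$, condition (1) shows that the image of $\Phi$ is not contained in $B$. So $\dim H_i\ge m-2i$ by Lemma \ref{rank}. Also $\dim E_i\ge2i$, because $s_0>\dots>s_i\ge1$. If $R\equiv0$, then $H_i$ is totally isotropic, and \eqref{count0} gives $\ell'\ge m$, which is excluded.

Let $d$ be the order of $R$ in $(t,\bar t)$. As $\varepsilon\to0^+$, the functions $R_\varepsilon(t,u)=\varepsilon^{-d}R(\varepsilon t,u)$ converge locally uniformly, with all derivatives, to the lowest-order part $R_0\not\equiv0$. By \eqref{onQ}, $R_0$ is divisible by $|t|^{2e}\sigma(u)$. Near a generic point $y_0=(t_0,u_0)$ of the hypersurface $\sigma=0$, with $t_0\ne0$, we can therefore write
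\[
R_0=A\sigma^\nu,\qquad A(y_0)\ne0,\qquad\nu\ge1.
\]
If $\nu\ge2$, Lemma \ref{power} gives
\[
\kappa(H_i)\ge\kappa_{y_0}(R_0)\ge\binom{s_i+1}2\ge s_i+\dots+s_j,
\]
and the proposition follows from (3).

Now let $\nu=1$. By Lemma \ref{power}, $J_{y_0}R_0$ has at least $s_i$ negative eigenvalues. Choose a small open ball $\Omega$ near $y_0$ whose closure lies in $\{\sigma>0,\ t\ne0\}$. For all small $\varepsilon$ and all $(t,u)\in\Omega$, the matrix $J_{(t,u)}R_\varepsilon$ still has at least $s_i$ negative eigenvalues. Put
\[
q=\Phi(\varepsilon t,u).
\]
Then $f(q)$ and the first derivatives of $f\circ\Phi$ at $(\varepsilon t,u)$ span a subspace of $H_i$ that contains a negative definite $E'$ of dimension $s_i$. Set $E_{i+1}=E_i\oplus E'$. If $i=j$ or $s_{i+1}=0$, the proposition follows. So assume that $i<j$ and $s_{i+1}\ge1$.

\smallskip
\emph{Step 2: the next germ.}
By \eqref{both}, the set
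\[
\{z\in Y_i:\ a(z,\bar q)=\rho(z,\bar q)=0\}
\]
contains $0$. Hence its germ at $0$ contains an irreducible germ $Y_{i+1}$ of dimension $m-2i-2$. For $z\in Y_{i+1}$, both factors of $a(z,\cdot)\rho(z,\cdot)$ vanish at $\bar q$. By \eqref{onQ}, $f(z)$ is then orthogonal to $f(q)$ and to all first derivatives of $f|_Q$ at $q$. Thus (3) holds for $i+1$.

The tangent cone of $Y_{i+1}$ lies in
\[
S_{i+1}=\{v\in S_i:\ \rho_z(0,\bar q)\,v=0\}.
\]
Divided by $(\varepsilon\bar t)^e$, this linear form tends to $\langle v,\ov{\psi_0(u)}\rangle_\ell$ as $\varepsilon\to0$, uniformly on $\ov\Omega$. The vector $\psi_0(u)$ lies in $S_i$, and it is positive because $\sigma>0$ on $\ov\Omega$. So (2) holds for $i+1$ and all $(t,u)\in\Omega$, once $\varepsilon$ is small. Fix such an $\varepsilon$.

For (1), it is enough to choose $(t,u)\in\Omega$ so that $\rho(\cdot,\bar q)$ does not vanish identically on any component $B'$ of the germ $B\cap Y_i$ with $\dim B'=m-j-1-i$. For each of these finitely many components, the excluded points form an analytic subset of $\Omega$. Suppose that this subset is all of $\Omega$. Then $\rho(z,\ov{\Phi(t,u)})=0$ for all $z\in B'$ and all $(t,u)$. By \eqref{onQ}, the tangent cone of $B'$ is then orthogonal to every $\psi_0(u)$. This cone lies in the nondegenerate space $S_i$, in which the vectors $\psi_0(u)$ span a subspace of codimension at most $i$. Hence $\dim B'\le i$. But $s_{i+1}\ge1$ gives
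\[
\dim B'=m-j-1-i\ge m-\ell-i>i.
\]
So the excluded subsets are proper, and a generic $(t,u)\in\Omega$ gives (1). This completes the induction.
\end{proof}

We now drop the assumptions made at the start of this section.

\begin{proof}[Proof of Theorem \ref{main}]
Sharpness was shown in Section \ref{sec:ex}. Suppose that the first assertion fails, with $p=0$. Then $F$ is not CR transversal at $0$, and $B=B_F$ satisfies
\begin{equation}\label{contra}
\dim_0B\le n-j-1.
\end{equation}
This inequality persists when $j$ decreases. So we may take $j$ to be the least index with $\ell'<T(\ell,j)$.

\smallskip
\emph{Reduction to a real-analytic source.}
By \eqref{contra}, $F$ is not totally degenerate. Hence $M$ lies in the real-analytic set $\{r(x,\bar x)=0\}$, which has dimension $2n-1$. By Malgrange's theorem \cite[Chapter VI, Proposition 3.11]{Ma67}, a germ of a $C^\infty$ submanifold contained in a real-analytic germ of the same dimension is real analytic. So $M$ is real analytic near $0$.

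\smallskip
\emph{Reduction to $m=n-1$.}
Suppose that $m<n-1$. Choose linear coordinates $(x',x'')\in\CC^{m+1}\times\CC^{n-m-1}$ such that the plane $x''=0$ cuts $M$ transversally in a hypersurface that is Levi-nondegenerate of signature $\ell$ at $0$. Shrink $U$ to a polydisc; this does not change the germ of $B$. Choose points $x_\alpha=(x'_\alpha,x''_\alpha)\in U$, with the $x'_\alpha$ distinct and nonzero, at which the values of $(1,F)$ form a basis of $\Span\,(1,F)(U)$. By analyticity in $\varepsilon$, the points $(x_\alpha',\varepsilon x_\alpha'')$ have the same property for all small $\varepsilon\ne0$.

Let $\varphi$ be a polynomial map with $\varphi(0)=0$ and $\varphi(x'_\alpha)=x''_\alpha$. Fix a small $\varepsilon\neq0$, and let
\[
L=\{x''=\varepsilon\varphi(x')+\Lambda x'\},
\]
where $\Lambda$ is a sufficiently small generic linear map. Then $M\cap L$ is Levi-nondegenerate of signature $\ell$ at $0$, and $F|_L$ is not CR transversal there. The values of $(1,F)$ on $L$ and on $U$ have the same span, so $B_{F|_L}=B\cap L$. In the coordinates $(x',x''-\varepsilon\varphi(x'))$, the manifold $L$ is a generic linear subspace, so $\dim_0(B\cap L)\le m-j$. We may therefore replace $F$ by $F|_L$.

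The assumptions made at the start of this section now hold, and $\dim_0B\le m-j$.

\smallskip
\emph{Choice of the base point.}
We claim that, if $j<\ell$, we can also arrange that
\begin{equation}\label{BQ}
\dim_0(B\cap Q)\le m-j-1.
\end{equation}
If \eqref{BQ} fails, then $B\cap Q$ contains an irreducible germ $Y$ of dimension $m-j$. Apply Lemma \ref{chart} to $Y$, with $S=\CC^m$, $h=|\cdot|_\ell^2$, $c=j$ and $s=\ell-j$. Then $\rho\circ\Phi=|t|^{2e}\tilde\sigma$, where $\tilde\sigma$ is real analytic and $\tilde\sigma(0,u)=\sigma(u)$. Near $0$, the set $\tilde\sigma=0$ is a smooth real hypersurface, so it lies in no proper complex analytic subset. Hence it contains points arbitrarily close to $0$, with $t\ne0$, whose image $p'$ is a regular point of $B$.

Such a point $p'$ lies in $M\cap B$, so $F$ is not CR transversal there. Near $p'$, the set $B$ is a manifold of dimension $m-j$ on which $d\rho\ne0$. So $B$ meets the Segre variety $\rho(\cdot,\bar p')=0$ transversally at $p'$. Replacing $p$ by $p'$ gives \eqref{BQ}.

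\smallskip
\emph{The count.}
If $j<\ell$, Proposition \ref{tangential} gives $\kappa(H)\ge s_0+\dots+s_j$. If $j=\ell\ge1$, it gives the same bound when applied with $\ell-1$ in place of $j$, because $\dim_0B\le m-\ell$ and $s_\ell=0$. If $\ell=0$, the bound is trivial. By \eqref{count} and Proposition \ref{normal},
\begin{equation}\label{final}
\ell'\ge\min\{j+1,\ m-\ell\}+s_0+\dots+s_j.
\end{equation}

Suppose that $m\ge2\ell+j$. Then $s_i=\ell-i$ for $i\le j$. Also $m-\ell\ge j+1$; for $\ell=0$ this follows from $m>\ell'\ge0$. So \eqref{final} reads $\ell'\ge T(\ell,j)$, contrary to \eqref{range}.

Hence $m<2\ell+j$, and so $j\ge1$. If $j\ge2$, the minimality of $j$ gives $m>\ell'\ge T(\ell,j-1)\ge2\ell+j-1$, which is impossible. Thus $j=1$ and $m=2\ell$. Now \eqref{final} reads
\[
\ell'\ge\min\{2,\ell\}+\ell+\max\{0,\ell-2\}=2\ell=m,
\]
again contrary to \eqref{range}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
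All four statements are false if $F$ is totally degenerate. Otherwise $M$ is real analytic, as above, and we use the coordinates of this section.

If (i) holds, then \eqref{map} holds with $a(0)\ne0$. We get $dg(0)=a(0)\,dw$, and $f_z(0)$ pulls $|\cdot|^2_{\ell'}$ back to the nondegenerate form $a(0)|\cdot|_\ell^2$. So $dF(0)$ is injective, which is (ii). Clearly (ii) implies (iii). Theorem \ref{main} with $j=\ell$ shows that (iv) implies (i).

Finally, suppose that (iv) fails, so that $k=\infty$. Let $\pi$ be a linear projection of $\CC^{N-1}$ onto $H\cap H^\perp$. This space has dimension at most $\ell'<m$. So $\pi\circ f$ vanishes on a nonconstant holomorphic curve in $Q$ through $0$. If $f$ did not vanish identically on this curve, its leading coefficient would lie in $H\cap H^\perp\cap\ker\pi=\{0\}$, by Lemma \ref{curve}. Thus $F$ is constant on the curve, and (iii) fails.
\end{proof}

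We end with two remarks on the hypotheses of Theorem \ref{main}.

\begin{remark}
The rank and the signature must be measured at $p$, even when $\ell'=\ell$. Their generic values do not suffice. Consider
\[
M=\Bigl\{w+\bar w+|z_2|^2\sqrt{1-|z_1|^2}=0,\ |z_1|<1\Bigr\}\subset\CC^3 .
\]
Its Levi form is nondegenerate of signature $1$ wherever $z_2\ne0$, and has rank one at $0$. The map $F=(z_2^2,\ z_1z_2^2,\ \sqrt2\,w,\ w^2)$ satisfies
\[
g+\bar g+|f|_1^2=(w+\bar w)^2-|z_2|^4(1-|z_1|^2).
\]
So $F$ sends $M$ into $\HH^4_1$. It is not CR transversal at $0$, although $g\not\equiv0$.
\end{remark}

\begin{remark}
The range \eqref{range} is optimal among conditions that do not involve $N$. Outside it, transversality can still follow from a bound on $N$, as in \cite{ES12}. In Example \ref{ex:quad}, $N$ grows quadratically with $n$. We have not determined the least $N$ for which such an example exists when $\binom{\ell+2}2\le\ell'<n-1$.
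\end{remark}

\end{document}
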